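\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\lh}{\hat\ell}
\newcommand{\mP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tN}{\tilde N}

\begin{document}

\begin{center}
{\large\bf SHARP EDGEWORTH EXPANSIONS OF ALL ORDERS\\[3pt]
FOR SUPERCRITICAL EIGENVALUES IN GAUSSIAN PCA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Consider $n$ zero-mean Gaussian observations with an arbitrary covariance matrix, and the sample eigenvalue that corresponds to a simple supercritical population eigenvalue. We prove an Edgeworth expansion of every order for its distribution. The error bound is explicit up to a constant that depends only on the order, so it is uniform in the sample size, the dimension, the population spectrum and the distance from the phase transition. For the largest eigenvalue the bound is sharp at every order, and it gives a necessary and sufficient condition for the normal approximation. In the rank one spiked model, the skewness correction of Yang and Johnstone is thereby extended to a full expansion that holds down to the critical window, and the kurtosis correction is found in closed form. The proof applies the maximum principle to an exact differential equation for the distribution function.

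\medskip
\noindent{\it Key words and phrases:}
Berry--Esseen bound, Edgeworth expansion, maximum principle, Roy's statistic, spiked PCA model.
\end{quotation}

\section{Introduction}

A sample eigenvalue that stands apart from the others is approximately normal, even when the dimension is large. This paper determines, for Gaussian data, how accurate that approximation and its Edgeworth corrections are. The basic example is the rank one spiked model.

\medskip
\textbf{Model (M).} The observations $x_1,\dots,x_n$ are i.i.d.\ $N_{p+1}(0,\Sigma)$, where $\Sigma$ has one eigenvalue $\ell$ and $p$ eigenvalues equal to $1$. With $\gamma_n=p/n$, we assume $\ell>1+\sqrt{\gamma_n}$.

\medskip
Let $\lh$ be the largest eigenvalue of $S=n^{-1}\sum_i x_ix_i'$, and put
\begin{equation}\label{eq:Rn}
R_n=\frac{n^{1/2}(\lh-\rho_n)}{\sigma_n},\qquad
\rho_n=\ell+\frac{\gamma_n\ell}{\ell-1},\qquad
\sigma_n^2=2\ell^2\Big(1-\frac{\gamma_n}{(\ell-1)^2}\Big).
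\end{equation}
When $\gamma_n\to\gamma\in(0,\infty)$ and $\ell$ is fixed above the phase transition $1+\sqrt\gamma$ of \citet{BBP}, $R_n$ is asymptotically standard normal \citep{Paul}. Central limit theorems are also known for a general noise spectrum \citep{BY}, for divergent spikes \citep{CHP}, and for spikes at distance $n^{-1/3+\epsilon}$ from the transition \citep{BDWW}. At distance of order $n^{-1/3}$ the limit is no longer normal \citep{BV}.

Less is known beyond the limit law. \citet{YJ} obtained the first Edgeworth correction in Model (M), with remainder $o(n^{-1/2})$ for fixed $\ell$ and $\gamma$. \citet{Yang} extended it to finitely many spikes, and \citet{WHB} to non-Gaussian data. All three results are of first order, and they assume white noise, proportional dimensions and fixed spikes. Yang and Johnstone left the second order term open, noting that their method appeared to need an Edgeworth correction for linear spectral statistics.

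For Gaussian data we remove all of these restrictions, and we make no use of linear spectral statistics. We start instead from a differential equation of a kind that is classical in fixed dimension \citep{Muirhead}, and show that its stability properties do not depend on the dimension.

\section{Main Result}

We first state the result for Model (M). Write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $H_j$ for the Hermite polynomials, $H_j\phi=(-d/dx)^j\phi$.

\begin{theorem}\label{th:M}
Adopt Model (M), and set $h=\ell-1$ and
\begin{equation}\label{eq:kappaM}
\kappa=\Big(\frac2n\Big)^{1/2}\frac{h^3+\gamma_n}{(h^2-\gamma_n)^{3/2}}.
\end{equation}
There are polynomials $p_{j,n}$ of degree $3j-1$, with coefficients depending only on $(\ell,\gamma_n)$, such that for every $k\ge1$ and $\gamma_0>0$, and all $n,p,\ell$ with $\gamma_n\ge\gamma_0$,
\[
\sup_x\Big|\mP(R_n\le x)-\Phi(x)-\sum_{j=1}^{k-1}n^{-j/2}p_{j,n}(x)\phi(x)\Big|\le C(k,\gamma_0)\,\kappa^k .
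\]
With $\mathsf a=h^3+\gamma_n$, $\mathsf b=\gamma_n\ell$ and $\mathsf g=h^2-\gamma_n$, the first two are
\begin{align*}
p_{1,n}&=-\sqrt2\,\mathsf g^{-3/2}\big(\tfrac13\mathsf aH_2+\tfrac12\mathsf b\big),\\
p_{2,n}&=\mathsf g^{-3}\Big[-\tfrac19\mathsf a^2H_5+\big(\tfrac16\mathsf{ab}+\tfrac12\mathsf{bg}-\tfrac12\mathsf a^2\big)H_3+\big(\tfrac14\mathsf b^2+\mathsf{ab}+2\mathsf{bg}\big)H_1\Big].
\end{align*}
\end{theorem}

The polynomial $p_{1,n}$ is that of \citet{YJ}. In their regime, the remainder after this term improves from $o(n^{-1/2})$ to $O(n^{-1})$, and adding $p_{2,n}$ reduces it to $O(n^{-3/2})$.

The theorem that we prove concerns any covariance matrix and any of its simple supercritical eigenvalues.

\medskip
\textbf{Model (G).} The observations $x_1,\dots,x_n$ are i.i.d.\ $N_{p+1}(0,\Sigma)$. The eigenvalues of $\Sigma$ are a simple eigenvalue $\ell>0$ and $\ell_1,\dots,\ell_p\ge0$, of which $r$ exceed $\ell$. We assume that
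\begin{equation}\label{eq:N}
N=n-\sum_{j=1}^pw_j^2>0,\qquad\text{where}\quad w_j=\frac{\ell_j}{\ell-\ell_j}.
\end{equation}

This is the finite sample form of the supercriticality condition of \citet{BY}. Note that $w_j<-1$ if $\ell_j>\ell$, and $w_j\ge0$ otherwise. Let $\lh$ now be the $(r+1)$th largest eigenvalue of $S$, and let
\[
R_n=\frac{n(\lh-\rho_n)}{\ell\sqrt{2N}},\qquad \rho_n=\ell\Big(1+\frac1n\sum_jw_j\Big).
\]
In Model (M) this agrees with \eqref{eq:Rn}. The expansion is expressed through
\[
\delta=\sqrt{2/N},\qquad B_i=\sum_jw_j^i(1+w_j),\qquad b_i=\tfrac12\delta^{i+1}B_i\quad(i\ge2),\qquad \kappa=\delta+b_2 .
\]
We give $\delta$ \emph{weight} $1$ and $b_i$ weight $i-1$. The error is measured by
\begin{equation}\label{eq:eps}
\eps_k=\delta^k+\bar b_2^{\,k}+\bar b_{k+1},\qquad \bar b_i=\tfrac12\delta^{i+1}\sum_j|w_j|^i|1+w_j| .
\end{equation}

\begin{theorem}\label{th:G}
There are universal polynomials $P_j$ in $x,\delta,b_2,\dots,b_{j+1}$, of degree $3j-1$ in $x$ and homogeneous of weight $j$ in the other variables, with the following property. For each $k\ge1$ there is a constant $C_k$, depending only on $k$, such that in every instance of Model (G)
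\[
\Delta_k:=\sup_x\Big|\mP(R_n\le x)-\Phi(x)-\sum_{j=1}^{k-1}P_j(x)\phi(x)\Big|\le C_k\,\eps_k .
\]
The $P_j$ are given by the recursion \eqref{eq:rec} below. In particular,
\begin{equation}\label{eq:P12}
\begin{aligned}
P_1&=-\tfrac13\kappa H_2-\tfrac12b_2,\\
P_2&=-\tfrac1{18}\kappa^2H_5+\big(\tfrac1{12}\kappa b_2+\tfrac14b_3-\tfrac14\kappa^2\big)H_3+\big(\tfrac18b_2^2+\tfrac12\kappa b_2+b_3\big)H_1 .
\end{aligned}
\end{equation}
\end{theorem}

For the largest eigenvalue, neither the rate nor the range of validity can be improved.

\begin{theorem}\label{th:sharp}
Adopt Model (G) with $r=0$.
\begin{enumerate}[label=(\alph*)]
\item For each $k\ge1$ there is $c_k>0$, depending only on $k$, such that $\Delta_k\ge c_k\eps_k$ whenever $\kappa\le c_k$.
\item There are absolute constants $c,C>0$ such that
\[
c\min(\kappa,1)\le\sup_x|\mP(R_n\le x)-\Phi(x)|\le C\min(\kappa,1).
\]
Thus, along any sequence of such models, $R_n$ converges in law to $N(0,1)$ if and only if $\kappa\to0$.
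\end{enumerate}
\end{theorem}

To deduce Theorem \ref{th:M}, take $w_j=1/h$. Then $N=n\mathsf g/h^2$, $\kappa$ is given by \eqref{eq:kappaM}, and
\[
\delta=h\Big(\frac2{n\mathsf g}\Big)^{1/2},\qquad b_2=\Big(\frac2n\Big)^{1/2}\frac{\mathsf b}{\mathsf g^{3/2}},\qquad b_{i+1}=b_2(\delta/h)^{i-1}.
\]
Hence $p_{j,n}=n^{j/2}P_j$ has the stated form. Also $\kappa/(\delta/h)=\mathsf a/\mathsf g\ge h\ge\sqrt{\gamma_0}$, so that $\eps_k\le(1+\gamma_0^{-(k-1)/2})\kappa^k$.

\medskip
\textbf{Remark.} In Model (M) with $\gamma_n$ bounded away from $0$ and $\infty$, the condition $\kappa\to0$ is equivalent to $n^{1/3}(\ell-1-\sqrt{\gamma_n})\to\infty$. The expansion therefore holds throughout the supercritical regime. On empirical grounds, \citet{YJ} suggested that their correction is reasonable when $n^{-1}(h^3+\gamma)^2/(h^2-\gamma)^3\le0.2$. That quantity is $\kappa^2/2$, so our theorems confirm that it is the right criterion.

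\medskip
\textbf{Remark.} Theorem \ref{th:G} places no limit on the number of spikes, the size of $\ell$ or the ratio $p/n$. It covers eigenvalues that lie between two bulks or below the bulk. The repulsion between spikes, which appears as a first order term in \citet{Yang} and \citet{WHB}, is contained here in the centering $\rho_n$.

\medskip
\textbf{Comparison with fixed $p$.} If $\Sigma$ is fixed and $n\to\infty$, then $b_2=O(n^{-3/2})$, $b_3=O(n^{-2})$ and $\eps_k\asymp n^{-k/2}$. Up to $O(n^{-3/2})$, \eqref{eq:P12} is then the Edgeworth expansion of a standardized $\chi^2_n$ variable. The $p$-dependent term of order $n^{-1/2}$ in the expansion of \citet{MC} is recovered by expanding $\rho_n$.

\section{Proof}

\subsection{Outline}

We may take $\Sigma$ diagonal and discard the coordinates with $\ell_j=0$. Then $nS=\Sigma^{1/2}Z'Z\Sigma^{1/2}$, where $Z$ is $n\times(p+1)$ with i.i.d.\ standard normal entries. For $u=(u_0,\dots,u_p)\in(0,\infty)^{p+1}$, define
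\[
G(u)=\mP\big(\operatorname{diag}(u)-Z'Z\text{ has at most $r$ negative eigenvalues}\big).
\]
This function is nondecreasing in each $u_j$. By Sylvester's law of inertia, $\mP(\lh\le t)=G(u)$ for $t>0$, with $u_0=nt/\ell$ and $u_j=nt/\ell_j$. We regard
\[
w_j=\frac{u_0}{u_j-u_0},\qquad V=u_0-n-\sum_{j\ge1}w_j,\qquad x=\frac V{\sqrt{2N}},
\]
and also $N$, $\delta$ and the $b_i$, as functions of $u$. The $w_j$ agree with \eqref{eq:N}, and
\begin{equation}\label{eq:coords}
G=\mP(R_n\le x),\qquad u_0=n+\sum_jw_j+x\delta N,\qquad u_j=u_0\frac{1+w_j}{w_j}.
\end{equation}
Thus either $u$ or $(x,w)$ may be used as coordinates.

We also need the limiting values $w_j=0$ and $w_j=-1$, that is, $u_j=\infty$ and $u_j=0$. Multiply $\operatorname{diag}(u)-Z'Z$ on both sides by $\operatorname{diag}((1+u_j)^{-1/2})$. The resulting matrix is continuous in $u\in[0,\infty]^{p+1}$. It is almost surely nonsingular if at most $n$ of the $u_j$ vanish, since its determinant is then a nonzero polynomial in $Z$. As $N>0$ forces $r<n$, the function $G$ extends continuously to the limiting values.

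A coordinate with $w_j=0$ may simply be deleted. By taking a Schur complement, one with $w_j=-1$ may be deleted if $n$ and $r$ are both lowered by one. These \emph{deletions} change none of $G,V,N,b_i,\bar b_i$.

The proof of Theorem \ref{th:G} has four steps.
\begin{enumerate}[label=\textbf{Step \arabic*},leftmargin=*]
\item Derive a \emph{differential equation} $\cL G=0$ that is of second order in $u_0$ and of first order in the other variables.
\item Deduce from it \emph{tail bounds} for $G$ with absolute constants.
\item Solve $\cL F=0$ \emph{formally}, weight by weight. The leading part of $\cL$ is $\partial_x^2+x\partial_x$.
\item Bound $G-F$ by the \emph{maximum principle}, with Step 2 supplying the boundary values.
\end{enumerate}
Theorem \ref{th:sharp} is proved in Section \ref{sec:lower}.

\subsection{The differential equation}

Write $\theta_j=u_j\,\partial/\partial u_j$, $\theta=\theta_0$ and $T=\sum_{j\ge1}w_j\theta_j$.

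\begin{proposition}\label{pr:pde}
The function $G$ is smooth on $(0,\infty)^{p+1}$. Wherever $u_0\ne u_j$ for all $j\ge1$,
\begin{equation}\label{eq:pde}
2\theta^2G+V\theta G+TG=0 .
\end{equation}
\end{proposition}

For $r=0$ and $n>p$, this follows from the ${}_1F_1$ formula of \citet{Constantine} and the equations of \citet{Muirhead}, which \citet{HNTT} used for numerical evaluation. \citet{BV} found a related equation for the limit law in the critical window. A direct proof for all $n,p,r$ is given in Section S2.1.

The following identities are immediate from $\theta w_j=-\theta_jw_j=w_j(1+w_j)$:
\begin{equation}\label{eq:raw}
\begin{aligned}
\theta V&=N+V,&\theta N&=-2B_2,&\theta B_i&=iB_i+(i+1)B_{i+1},\\
TV&=B_2,&TN&=2B_3,&TB_i&=-iB_{i+1}-(i+1)B_{i+2}.
\end{aligned}
\end{equation}

\subsection{Tail bounds}

Fix $u_1,\dots,u_p\in(0,\infty)$. Let $I$ be a component of $(0,\infty)\setminus\{u_1,\dots,u_p\}$, with $r$ of the $u_j$ to its left. For $y\in I$, write $G(y),V(y),N(y),w_j(y)$ for the values at $u_0=y$. If $a\in I$ and $V(a)=0$, then subtracting $V(a)/a$ from $V(y)/y$ gives
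\begin{equation}\label{eq:factor}
V(y)=(y/a-1)\tN(y),\qquad \tN(y):=n-\sum_jw_j(a)w_j(y)\ge\tfrac12\{N(a)+N(y)\}.
\end{equation}

\begin{proposition}\label{pr:tail}
Suppose that $V(a)=0$, that $0<d\le1$, and that $[ae^{-d},ae^d]$ is contained in $I$ and $N>0$ on it. Then, with absolute constants $C,c>0$,
\[
G(ae^{-d})+1-G(ae^d)\le C\exp\{-cN(a)d^2\}.
\]
\end{proposition}

The proof is in Section S2.2. It moves the $u_j$ along a flow of Loewner type that carries $G$ to a chi-squared distribution function, and uses \eqref{eq:pde} to control the tails along the way.

\subsection{The formal expansion}

Put $D=\delta\theta$ and $\cT=\frac12\delta^2T$. Since $x=\delta V/2$ and $\theta\delta=b_2$, multiplying \eqref{eq:pde} by $\delta^2/2$ gives
\begin{equation}\label{eq:L}
\cL G=0,\qquad \cL=D^2+(x-b_2)D+\cT .
\end{equation}
By \eqref{eq:raw}, the derivations $D$ and $\cT$ act as follows:
\begin{equation}\label{eq:rules}
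\begin{aligned}
Dx&=1+\kappa x,&\cT x&=\tfrac12(b_2-xb_3),\\
D\delta&=\delta b_2,&\cT\delta&=-\tfrac12\delta b_3,\\
Db_i&=i\delta b_i+(i+1)(b_2b_i+b_{i+1}),\quad&\cT b_i&=-\tfrac12\{i\delta b_{i+1}+(i+1)(b_3b_i+b_{i+2})\}.
\end{aligned}
\end{equation}
Neither $n$ nor $p$ appears in these rules.

Treat $x,\delta,b_2,b_3,\dots$ as independent variables, give $x$ weight $0$, and write $\partial=\partial/\partial x$. Then $D=\partial+D_1$ and $\cT=\frac12b_2\partial+\cT_2$, where $D_1$ raises weight by one and $\cT_2$ by two. Accordingly $\cL=\cL_0+\cL_1+\cL_2$, where $\cL_i$ raises weight by $i$:
\[
\cL_0=\partial^2+x\partial,\qquad
\cL_1=\partial D_1+D_1\partial+xD_1-\tfrac12b_2\partial,\qquad
\cL_2=D_1^2-b_2D_1+\cT_2 .
\]
We have $\cL_0\Phi=0$ and $\cL_0(H_i\phi)=-(i+1)H_i\phi$. So $\cL_0$ is invertible on polynomial multiples of $\phi$. Starting from $F_{-1}=0$ and $F_0=\Phi$, we may therefore define $F_j=P_j\phi$ by
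\begin{equation}\label{eq:rec}
\cL_0F_j=-\cL_1F_{j-1}-\cL_2F_{j-2},\qquad j\ge1 .
\end{equation}
By induction $P_j$ has weight $j$. Its degree, and the formulas \eqref{eq:P12}, are computed in Section S1. The partial sum $F=F_0+\dots+F_{k-1}$ satisfies
\begin{equation}\label{eq:resid}
\cL F=\cL_1F_{k-1}+\cL_2F_{k-2}+\cL_2F_{k-1}.
\end{equation}
The right side is $\phi$ times a polynomial whose terms have weight $k$ or $k+1$.

\subsection{Maximum principle}

Fix $k$, and set $\eps=\eps_k$ and $\eta=\eps^{1/(k+2)}$. In this section all constants depend only on $k$.

\medskip
\textbf{Sizes of the coefficients.} For $k\ge2$ and $2\le i\le k+1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\bar b_i\le\bar b_2^{\,(k+1-i)/(k-1)}\;\bar b_{k+1}^{\,(i-2)/(k-1)}\le\eps^{(i-1)/k}.
\end{equation}
Hence, for any $k\ge1$, a monomial of weight $m$ in $\delta,b_2,\dots,b_{k+1}$ is at most $\eps^{m/k}$ in absolute value. In particular $|F|\le C(1+\eps)$. This proves the theorem when $\eta\ge\eta_0$, for any fixed $\eta_0>0$.

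From now on let $\eta\le\eta_0$, where $\eta_0<1$ will be chosen small. If $|w_j|\ge2$, then $(\delta|w_j|)^{k+2}\le4\bar b_{k+1}$. It follows that
\begin{equation}\label{eq:small}
\delta,\ \bar b_2\le\eta,\qquad\delta|w_j|\le2\eta,\qquad\bar b_3\le2\eta^2,\qquad\bar b_{k+2}\le2\eta\eps .
\end{equation}

Fix $n,p,r$, and consider
\[
\Omega=\big\{(x,w):\ w\in(-\infty,-1]^r\times[0,\infty)^{p-r},\ N>0,\ \eta\le\eta_0,\ |x|\le\eta^{-1/2}\big\}.
\]
This set is compact, because $\sum w_j^2\le n$ and $\sqrt{2/n}\le\delta\le\eta\le\eta_0$ on it. Since $w_j(1+w_j)\ge0$, \eqref{eq:coords} gives $u_0\ge N(1-\delta|x|)>0$ on $\Omega$. So $G$ is defined and continuous there. When arguing at a given point of $\Omega$, we first delete any coordinates with $w_j\in\{0,-1\}$.

Let $\psi(x)=(1+x^2)^{-1/2}$. By \eqref{eq:resid}--\eqref{eq:small},
\begin{equation}\label{eq:res2}
|\cL F|\le C'\eps\psi\quad\text{on }\Omega .
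\end{equation}

\textbf{A supersolution.} We claim that, for $\eta_0$ small,
\begin{equation}\label{eq:super}
\cL(\eps\psi)\le-\tfrac18\eps\psi\quad\text{on }\Omega .
\end{equation}
First,
\[
\cL_0\psi=-\frac{x^4-x^2+1}{(1+x^2)^2}\,\psi\le-\tfrac14\psi .
\]
Next, \eqref{eq:rules} gives $D\kappa=3\kappa b_2+3b_3$ and
\[
\cL\psi=(1+\kappa x)^2\psi''+\big\{(1+\kappa x)(x+\delta)+xD\kappa+\tfrac12(b_2-xb_3)\big\}\psi'.
\]
Now $|\psi''|+(1+|x|)|\psi'|\le C\psi$ and $\eta|x|\le\eta^{1/2}$. Hence $\cL\psi=\cL_0\psi+O(\eta^{1/2})\psi$ and $D\psi=O(\psi)$.

The function $\eps$ is a positive combination of products of boundedly many factors $\delta$, $|w_j|$ and $|1+w_j|$. The logarithmic derivatives of these factors are
\[
b_2,\quad\delta(1+w_j),\quad\delta w_j\quad\text{under }D,\qquad
-\tfrac12b_3,\quad-\tfrac12\delta^2w_j(1+w_j),\quad-\tfrac12\delta^2w_j^2\quad\text{under }\cT .
\]
By \eqref{eq:small}, the first three are $O(\eta)$ and their $D$-derivatives are $O(\eta^2)$. The last three are $O(\eta^2)$. Thus $D\eps=O(\eta)\eps$ and $|D^2\eps|+|\cT\eps|=O(\eta^2)\eps$, and so $\cL\eps=O(\eta^{1/2})\eps$. The claim follows from
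\[
\cL(\eps\psi)=\eps\cL\psi+\psi\cL\eps+2(D\eps)(D\psi).
\]

\textbf{Boundary values.} We next show that
\begin{equation}\label{eq:bdry}
|G-1_{\{x>0\}}|\le Ce^{-c/\eta}\quad\text{when }|x|=\eta^{-1/2}.
\end{equation}
Fix such a point and let $y=u_0$. Symbols without an argument refer to this point. Keeping $u_1,\dots,u_p$ fixed, let $y'$ range over $J=\{y':|\log(y'/y)|\le c'\delta/\eta\}$. We have
\begin{equation}\label{eq:wmove}
w_j(y')=\frac{w_j}{1+(y/y'-1)(1+w_j)},\qquad
1+w_j(y')=\frac{(y/y')(1+w_j)}{1+(y/y'-1)(1+w_j)} .
\end{equation}
By \eqref{eq:small}, if the constant $c'$ is small then $J\subset I$, and each of $y'$, $w_j(y')$ and $1+w_j(y')$ is within a factor $2$ of its value at $y$. Therefore
\[
|\theta N(y')|=2|B_2(y')|\le16N\bar b_2/\delta\le16N\eta/\delta .
\]
After decreasing $c'$, we get $N/2\le N(y')\le3N/2$ on $J$.

By \eqref{eq:raw}, $V(y')/y'$ has derivative $N(y')/y'\in[N/(4y),3N/y]$ with respect to $\log y'$. Its value at $y$ is $x\delta N/y$. Take $\eta_0$ so small that $8|x|\le c'/\eta$. Then $V$ has a zero $a\in J$ such that $\log(y/a)$ has the sign of $x$ and
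\[
\tfrac13|x|\delta\le d:=|\log(y/a)|\le4|x|\delta .
\]
Moreover $[ae^{-d},ae^d]\subset J$, $d\le1$ and $N(a)d^2\ge x^2/9$. Proposition \ref{pr:tail} now gives \eqref{eq:bdry}.

We also have $|F-1_{\{x>0\}}|\le Ce^{-x^2/4}$ for all $x$, and $\eps\psi\ge\eta^{k+3}/2$ on $\Omega$. Together with \eqref{eq:bdry}, and with $\eta_0$ now fixed, these give
\begin{equation}\label{eq:bdry2}
|G-F|\le C''\eps\psi\quad\text{at points of $\Omega$ where $|x|=\eta^{-1/2}$ or $\eta=\eta_0$}.
\end{equation}

\textbf{Conclusion.} Take $M>\max(8C',C'')$ and let $f=\pm(G-F)-M\eps\psi$. Suppose that $f$ has a positive maximum on $\Omega$. By \eqref{eq:bdry2}, $|x|<\eta^{-1/2}$ and $\eta<\eta_0$ at the maximizer. After deletions, it is a local maximum in the remaining variables $u_j$. So $\theta f=Tf=0$ and $\theta^2f\le0$ there, whence $\cL f\le0$. But \eqref{eq:L}, \eqref{eq:res2} and \eqref{eq:super} give
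\[
\cL f\ge(M/8-C')\eps\psi>0,
\]
a contradiction. Hence $|G-F|\le M\eps$ on $\Omega$.

For $|x|>\eta^{-1/2}$, both $\mP(R_n\le x)$ and $F$ are within $C\eps$ of $1_{\{x>0\}}$. For the former this follows from \eqref{eq:bdry} and monotonicity in $x$. This proves Theorem \ref{th:G}. \qed

\subsection{Lower bounds}\label{sec:lower}

Here $r=0$, so that $w_j\ge0$ and $\bar b_i=b_i$.

\begin{proof}[Proof of Theorem \ref{th:sharp}(a)]
Since $(\delta w_j)^3\le2b_2$, we have $\eps_k\le C\kappa$ for $\kappa\le1$. By \eqref{eq:small}, $\eps_{k+1}\le C\eps_k^{1+1/(k+2)}$ when $\kappa$ is small. Theorem \ref{th:G} gives $\Delta_k\ge\sup|P_k\phi|-C_{k+1}\eps_{k+1}$. All norms on polynomials of a given degree are equivalent, so it suffices to find a Hermite coefficient of $P_k$ of absolute value at least $c\eps_k$.

By Section S1, the coefficient of $H_{3k-1}$ is $-(\kappa/3)^k/k!$. This settles the case $\kappa^k\ge\alpha\eps_k$ for any fixed $\alpha>0$. In particular it settles $k=1$, because $\eps_1\le2\kappa$.

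Suppose that $k\ge2$ and $\kappa^k<\alpha\eps_k$. Then $b_{k+1}\ge(1-\alpha)\eps_k$. By Section S1, the coefficient of $H_{k+1}$ is $(-1)^kb_{k+1}/(k+2)$ plus a polynomial of weight $k$ in $\delta,b_2,\dots,b_k$. By \eqref{eq:holder} this polynomial is at most $C\alpha^{1/(k(k-1))}\eps_k$ in absolute value. Taking $\alpha$ small completes the proof.
\end{proof}

For part (b) we use the inequality of \citet{Ehrhard}. If $\nu$ is a standard Gaussian measure, $A_0,A_1$ are closed convex sets and $0<\lambda<1$, then
\[
\Phi^{-1}\big(\nu((1-\lambda)A_0+\lambda A_1)\big)\ge(1-\lambda)\Phi^{-1}(\nu(A_0))+\lambda\Phi^{-1}(\nu(A_1)).
\]
For $r=0$, $G(u)$ is the measure of $\{Z:|Zv|^2\le\sum u_jv_j^2\text{ for all }v\}$. This condition is jointly convex in $(Z,u)$. Hence $\Phi^{-1}\circ G$ is concave in $u_0$.

\begin{proof}[Proof of Theorem \ref{th:sharp}(b)]
In view of Theorem \ref{th:G} and part (a), it is enough to rule out a sequence of models with $\kappa\ge c_1$ and $\Delta_1\to0$. Suppose that there is one.

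We first show that $n\to\infty$. Let $z_0,\dots,z_p$ be the columns of $Z$. Evaluating the quadratic form of $Z\Sigma Z'$ at $z_0/|z_0|$ gives
\[
n\lh/\ell\ge|z_0|^2+\sum_j\frac{w_j}{1+w_j}g_j^2,
\]
where the $g_j$ are i.i.d.\ standard normal and independent of $z_0$. The last sum has mean at least $\sum w_j-n$ and variance at most $2n$. By Chebyshev's inequality,
\[
\mP(R_n>x)\ge\tfrac12\mP\big(\chi_n^2>4n+x\sqrt{2n}\big),\qquad x\ge0.
\]
For fixed $n$ and large $x$, the right side exceeds $2(1-\Phi(x))$. So $n\to\infty$.

It follows that $b_2\ge c_1/2$ eventually. Indeed, if $N\ge n/2$ then $\delta\le2/\sqrt n$, and if $N<n/2$ then $b_2=\delta B_2/N>\delta$.

Fix a large constant $K\ge2$. Let primes denote the model in which $\ell$ is raised to $\ell'=(1+d)\ell$, so that $w_j'=w_j/\{1+d(1+w_j)\}$. Choose $d$ so that $N'd^2=2K^2$, that is, $\delta'=d/K$. Since $N'\ge n\{1-(1+d)^{-2}\}$, we have $d\to0$.

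There is $c>0$, independent of $K$, such that eventually $N'\ge(1+c)N$. To see this we may assume $N'\le2N$. Then $\delta\le d$, and
\[
\frac{N'-N}N=\frac{\delta^2}2\sum_j(w_j^2-w_j'^2)\ge\frac14\sum_j\delta^2w_j^2\min\{1,\delta(1+w_j)\}\ge\min\Big\{\frac{b_2}2,\frac{(1-\delta)^2}4\Big\}.
\]

Now take $t=\rho_n'$, $u_j=nt/\ell_j$ for $j\ge1$, $a=nt/\ell'$ and $y=nt/\ell=(1+d)a$. Then $V(a)=0$. By \eqref{eq:factor}, the value of $x$ at $u_0=y$ satisfies
\begin{equation}\label{eq:xlarge}
x(y)=\frac{K\tN(y)}{\sqrt{NN'}}\ge K\frac{N+N'}{2\sqrt{NN'}}\ge(1+c')K,
\end{equation}
with $c'>0$ independent of $K$. Also
\[
N'\ge N'-\tN(y)=d\sum_jw_j'^2(1+w_j)\ge dB_2'.
\]
Hence $b_2'=\delta'B_2'/N'\le1/K$, and $\kappa'\le2/K$.

Let $a_-=(1-\delta')a$. By \eqref{eq:wmove}, $0\le w_j'-w_j(a_-)\le2\delta'w_j'(1+w_j')$. Therefore $\kappa(a_-)\le\kappa'$ and
\[
N'\le\tN(a_-)\le N(a_-)\le(1+4b_2')N'.
\]
Thus $x(a_-)=-\tN(a_-)/\sqrt{N'N(a_-)}=-1+O(1/K)$. Theorem \ref{th:G} with $k=1$, applied at $a$ and at $a_-$, gives
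\[
\Phi^{-1}(G(a))=O(1/K),\qquad\Phi^{-1}(G(a_-))=-1+O(1/K),
\]
with absolute constants. Since $y-a=K(a-a_-)$, concavity yields $\Phi^{-1}(G(y))\le K+C$. By \eqref{eq:xlarge},
\[
\Delta_1\ge\Phi((1+c')K)-\Phi(K+C).
\]
For $K>C/c'$ this is a positive constant, which is a contradiction.
\end{proof}

\section{Discussion}

Three questions remain. First, we have assumed that $\ell$ is simple. For a multiple eigenvalue the limit is an eigenvalue of a GOE matrix of fixed size. Equation \eqref{eq:pde} is still available nearby, but a different leading term and a different supersolution would be needed.

Second, Proposition \ref{pr:pde} depends on Gaussianity. Our results do not contain the non-Gaussian first order expansion of \citet{WHB}, and higher order terms in that setting remain open.

Third, we have not tried to evaluate the constants $C_k$. Good numerical values would give finite sample guarantees for Edgeworth corrected confidence intervals for $\ell$.

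\section*{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection*{S1. Identities}

Let $\phi_i=H_i\phi$, so that $\partial\phi_i=-\phi_{i+1}$ and $x\phi_i=\phi_{i+1}+i\phi_{i-1}$. Write $D_1=\kappa x\partial+\cA$, where $\cA$ acts only on $\delta,b_2,b_3,\dots$. Then
\[
\cL_1=\kappa(2x\partial^2+\partial+x^2\partial)-\tfrac12b_2\partial+(2\partial+x)\cA,
\]
and
\begin{equation}\label{eq:herm}
(2x\partial^2+\partial+x^2\partial)\phi_i=\phi_{i+3}-i(i+1)\phi_{i-1},\qquad(2\partial+x)\phi_i=-\phi_{i+1}+i\phi_{i-1}.
\end{equation}

\textbf{The first two terms.} Directly, $\cL_1\Phi=-\kappa\phi_2-\frac12b_2\phi_0$, and \eqref{eq:rec} gives $P_1$. Using $\cA\kappa=3\kappa b_2+3b_3$ and $\cA b_2=b_2^2+2\kappa b_2+3b_3$, we find
\begin{align*}
\cL_1F_1&=-\tfrac13\kappa^2\phi_5+\big(\tfrac13\kappa b_2+b_3\big)\phi_3+\big(2\kappa^2+\tfrac14b_2^2-\kappa b_2-\tfrac12b_3\big)\phi_1,\\
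\cL_2\Phi&=-\kappa^2\phi_3+\big(2\kappa b_2+\tfrac52b_3-2\kappa^2\big)\phi_1 .
\end{align*}
Adding these, and dividing the coefficient of $\phi_i$ by $i+1$, gives $P_2$.

\medskip
\textbf{Two coefficients of $P_k$.} The operator $\cL_1$ raises the degree in $x$ by at most three, and $\cL_2$ by at most four. Here $\Phi$ counts as having degree $-1$. So $P_k$ has degree at most $3k-1$. By \eqref{eq:herm}, its coefficient $a_k$ of $H_{3k-1}$ satisfies $3ka_k=\kappa a_{k-1}$, with $a_1=-\kappa/3$. Hence $a_k=-(\kappa/3)^k/k!$.

Let $Q_k(x)$ be the coefficient of the monomial $b_{k+1}$ in $P_k$, so that $Q_1=-H_2/3-1/2$. Let $k\ge2$. By \eqref{eq:rules}, the coefficient of $b_{k+1}$ in $\cL_1F_{k-1}$ is $(k+1)(2\partial+x)(Q_{k-1}\phi)$. In $\cL_2F_{k-2}$ it is a constant multiple of $Q_{k-2}\phi$, or of $x\phi$ when $k=2$. By induction $Q_k$ has degree $k+1$, and its leading coefficient satisfies $(k+2)q_k=-(k+1)q_{k-1}$. Hence $q_k=(-1)^k/(k+2)$.

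\subsection*{S2. Propositions}

\subsubsection*{S2.1. Proposition \ref{pr:pde}}

For a symmetric matrix $A$, let $\chi(A)$ be the indicator that $A$ has at most $r$ negative eigenvalues. With $W=Z'Z$ and $U$ symmetric, put
\[
G(U)=\E\chi(U-W),\qquad\Gamma_{ij}(U)=\E\,W_{ij}\chi(U-W).
\]
For positive definite $U$ we have $G(U)=\E\chi(I-Y'Y)$, where the rows of $Y$ are i.i.d.\ $N(0,U^{-1})$. So $G$ is smooth there. It is also invariant under orthogonal conjugation.

Let $\nabla_{ii}=\partial/\partial U_{ii}$, and $\nabla_{ij}=\frac12\partial/\partial U_{ij}$ for $i\ne j$. The next two identities hold in the sense of distributions. The convolutions involved are well defined, because $\chi$ is bounded and $W$ has moments of all orders.

We have $\chi(gAg')=\chi(A)$ for all invertible $g$. Differentiating at $g=I$ gives $\sum_jA_{ij}\nabla_{jl}\chi(A)=0$. Convolving with the law of $W$, so that $A=U-W$, we obtain
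\begin{equation}\label{eq:inv}
\sum_jU_{ij}\nabla_{jl}G=\sum_j\nabla_{jl}\Gamma_{ij}.
\end{equation}
Next apply Gaussian integration by parts to $W_{ij}=\sum_mZ_{mi}Z_{mj}$, first with a smooth function in place of $\chi$, and then pass to the limit. This gives
\begin{equation}\label{eq:ibp}
\Gamma_{ij}=n1_{\{i=j\}}G-2\sum_s\nabla_{si}\Gamma_{js}=n1_{\{i=j\}}G-2\sum_sU_{js}\nabla_{si}G,
\end{equation}
where the second equality is \eqref{eq:inv}.

Substitute \eqref{eq:ibp} into \eqref{eq:inv} with $i=l=0$, and use $\sum_j\nabla_{j0}U_{js}=\frac12(p+2)1_{\{s=0\}}$. At $U=\operatorname{diag}(u)$ the result is
\[
(u_0-n+p+2)\nabla_{00}G+2\sum_{j=0}^pu_j\nabla_{j0}^2G=0 .
\]
Write $G_j=\partial G/\partial u_j$. For $j\ge1$, setting $U_{0j}=U_{j0}=s$ moves the eigenvalues $u_0$ and $u_j$ by $\pm s^2/(u_0-u_j)+O(s^4)$. Hence $2\nabla_{j0}^2G=(G_0-G_j)/(u_0-u_j)$. Since $u_j/(u_j-u_0)=1+w_j$, we get
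\[
2u_0G_{00}+(V+2)G_0+\sum_{j\ge1}(1+w_j)G_j=0 .
\]
Multiplying by $u_0$ and using $u_0(1+w_j)=w_ju_j$ gives \eqref{eq:pde}. \qed

\subsubsection*{S2.2. Proposition \ref{pr:tail}}

Put $q=N(a)d^2/8$. We may assume $q\ge320$, since otherwise the bound is trivial.

\medskip
\textbf{The flow.} Starting from $\omega_j(0)=w_j(a)$, solve
\[
\dot\omega_j=-\omega_j(1+\omega_j)(\omega_j+B_2/N),\qquad\tau\ge0 .
\]
In this proof $N$ and $B_i$ without an argument are computed from $\omega(\tau)$. We have
\[
\dot N=2B_3+2B_2^2/N\ge0,
\]
because every term of $B_3$ is nonnegative. So $\omega$ stays in the compact set $\{N\ge N(0)\}$ and exists for all time. No $\omega_j$ reaches $0$ or $-1$.

Set $a(\tau)=n+\sum\omega_j\ge N$ and $u_j(\tau)=a(1+\omega_j)/\omega_j$. These extend the given initial values, and differentiation shows that
\begin{equation}\label{eq:flow}
\dot a/a=-B_2/N,\qquad\dot u_j/u_j=\omega_j=a/(u_j-a).
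\end{equation}
We now evaluate $G(y),V(y),w_j(y),\tN(y)$ and $I$ at $u_j=u_j(\tau)$ and $a=a(\tau)$. Then $V(a)=0$ and $w_j(a)=\omega_j$ at all times.

Since $N\le n$, the function $B_3$ is integrable in $\tau$. It has bounded derivative, so it tends to zero. Thus each $\omega_j$ tends to $0$ or $-1$, according to its sign. Consequently $a$ and $N$ tend to $\nu=n-r$. By the continuity and deletion properties of Section 3.1,
\begin{equation}\label{eq:chilim}
G(ae^{X/\sqrt N})\to\mP\big(\chi_\nu^2\le\nu e^{X/\sqrt\nu}\big)\quad\text{as }\tau\to\infty,\text{ for each }X .
\end{equation}

\textbf{Growth of the interval on which $\tN>0$.} Let $\Psi(y)=\int_a^yV(y')\,dy'/y'$. At fixed $y$, \eqref{eq:flow} gives
\[
\partial_\tau V=\sum_j\omega_jw_j(1+w_j)=-\theta\tN,\qquad\text{and hence}\qquad\partial_\tau\Psi=N-\tN .
\]
Let $y_\pm(\tau)$ start from $a(0)e^{\pm d}$ and solve $\dot y/y=a/(y-a)$, which is the equation satisfied by the $u_j$. By \eqref{eq:factor}, $aV/(y-a)=\tN$. Along these two paths, therefore,
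\[
\frac d{d\tau}\Psi(y_\pm)=N,\qquad\frac d{d\tau}V(y_\pm)=\frac{ay_\pm}{(y_\pm-a)^2}V(y_\pm).
\]
At time zero, \eqref{eq:factor} gives $\tN\ge N/2$ between $y_-$ and $y_+$, so that
\[
\Psi(y_\pm)\ge\frac N2\int_0^d(1-e^{-\xi})\,d\xi\ge q .
\]
In terms of the new time $s=\int_0^\tau N\,d\tau'$, which tends to infinity, we thus have $\Psi(y_\pm)\ge q+s$. In particular $y_\pm$ cannot approach $a$ in finite time. By uniqueness they cannot meet any $u_j$. So they exist for all time and remain in $I$. Since $V(y_\pm)$ never vanishes, $\tN(y_\pm)>0$.

On $I$, the function $\tN$ is concave in $\xi=\log(y/a)$, because
\[
\omega_j\theta^2w_j=\omega_jw_j(1+w_j)(1+2w_j)\ge0 .
\]
At $\xi=0$ it has value $N$ and derivative $-B_2$. Let $d_\tau=\min_\pm|\log(y_\pm/a)|$. Being concave and positive on $[-d_\tau,d_\tau]$, it satisfies there
\begin{equation}\label{eq:conc}
N(1-|\xi|/d_\tau)\le\tN\le2N,\qquad\text{and also}\qquad|B_2|\le N/d_\tau .
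\end{equation}
Using the endpoint that attains $d_\tau$, we get
\[
q+s\le2N\int_0^{d_\tau}(e^\xi-1)\,d\xi\le N(e^{d_\tau}-1)^2 .
\]
For $A>0$ the function $z\log(1+A/z)$ is increasing in $z$, and $N\ge q$. Hence
\begin{equation}\label{eq:window}
\sqrt N\,d_\tau\ge\sqrt q\,\log\big(1+\sqrt{1+s/q}\big)\ge2L(s),\qquad L(s):=\tfrac14\sqrt q\,\log(4+s/q).
\end{equation}

\textbf{A differential inequality.} Let $X_0=\sqrt q/4<L(0)$. For $X_0\le X\le L(s)$, let $\Theta(X,s)$ denote either $1-G(ae^{X/\sqrt N})$ (upper signs below) or $G(ae^{-X/\sqrt N})$ (lower signs). In both cases $\Theta_X\le0$.

Each $w_j(y)$ is increasing on $I$, and $\theta_jG\ge0$. Therefore
\[
TG-\partial_\tau G=\sum_j(w_j(y)-\omega_j)\theta_jG
\]
is nonnegative for $y>a$ and nonpositive for $y<a$. Inserting this in \eqref{eq:pde} and changing variables gives, in both cases,
\[
2\Theta_{XX}+m\Theta_X+\Theta_s\ge0,\qquad m=\frac{|V|}{\sqrt N}\pm\frac{B_2}{N^{3/2}}+\frac{X\dot N}{2N^2}.
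\]
By \eqref{eq:factor}, \eqref{eq:conc} and \eqref{eq:window},
\[
\frac{|V|}{\sqrt N}\ge\frac{\sqrt N}2\big(1-e^{-X_0/\sqrt N}\big)\ge\frac{\sqrt q}{16},\qquad\frac{|B_2|}{N^{3/2}}\le\frac1{2L(s)}\le\frac2{\sqrt q}.
\]
So $m\ge\mu:=\sqrt q/20$. As $\Theta_X\le0$, it follows that
\begin{equation}\label{eq:sub}
2\Theta_{XX}+\mu\Theta_X+\Theta_s\ge0 .
\end{equation}

\textbf{Comparison.} Define the decreasing function
\[
\zeta(s)=e^{-\mu(L(s)-X_0)/2}=\{(4+s/q)/e\}^{-q/160},
\]
and let
\[
f(X,s)=e^{-\mu(X-X_0)/2}+\mu(X-X_0)\zeta(s)+2\mu^2\int_s^\infty\zeta(s')\,ds'.
\]
Then $f\ge1$ at $X=X_0$, $f_X>0$ at $X=L(s)$, and
\begin{equation}\label{eq:sup}
2f_{XX}+\mu f_X+f_s=-\mu^2\zeta+\mu(X-X_0)\zeta'<0 .
\end{equation}
Consider the maximum of $\Theta-f$ over $\{0\le s\le s_1,\ X_0\le X\le L(s)\}$. It is not attained at $X=L(s)$, where $(\Theta-f)_X<0$. Nor is it attained at a point with $X_0<X<L(s)$ and $s<s_1$. At such a point the first $X$-derivative would vanish, and the second $X$-derivative and the $s$-derivative would be nonpositive, contradicting \eqref{eq:sub} and \eqref{eq:sup}. At $X=X_0$ we have $\Theta-f\le0$, and at $s=s_1$ we have $\Theta-f\le\Theta(X_0,s_1)$. Hence
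\[
\Theta(L(0),0)\le f(L(0),0)+\Theta(X_0,s_1).
\]

Let $s_1\to\infty$. By \eqref{eq:chilim}, the last term tends to a chi-squared tail probability. Chernoff's bound for it is $\exp\{-\nu(e^\xi-1-\xi)/2\}$ with $\xi=\pm X_0/\sqrt\nu$. Since $|\xi|\le1/4$, this is at most $e^{-q/96}$. Direct integration gives $f(L(0),0)\le Cq(4/e)^{-q/160}$. Finally, $L(0)/\sqrt{N(0)}\le d$ by \eqref{eq:window}, so the proposition follows from the monotonicity of $G$. \qed

\end{document}
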